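\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\sms}{\mathrm{ss}}

\newtheorem{thm}{Theorem}[section]
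\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{hypA}{Hypothesis A}
\newtheorem*{hypB}{Hypothesis A$'$}

\begin{document}

\title{On the rationality of type A Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG_\ell$ be the connected algebraic monodromy group of the semisimplified $i$th $\ell$-adic cohomology of a complete smooth variety over a number field. Hui constructed a common $\Q$-form of the $\bG_\ell$ for large $\ell$ when one of them is of type A, with no factor $A_1,A_2,A_3,A_5,A_7,A_8$ and at most one factor $A_4$. We allow all type A factors. If $\bG_\ell$ is of type A for a set of primes of positive upper Dirichlet density, we show that one quasi-split $\Q$-group is a form of $\bG_\ell$, up to central isogeny, for all but finitely many $\ell$. Under an extra condition, still weaker than Hui's, we obtain a common $\Q$-form of the embeddings $\bG_\ell\subset\GL_{k,\Q_\ell}$. As an application we determine the semisimple part of the Galois image for large $\ell$. The general case uses the recently obtained zero-free half-plane for Dedekind zeta functions.
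\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $K$, a complete smooth $K$-variety $X$, and an integer $i\geq0$. The spaces $V_\ell:=H^i_{\text{\'et}}(X_{\bar K},\Q_\ell)$ have a common dimension $k$, and by Deligne \cite{De80} the representations
\begin{equation}\label{sys}
\{\Phi_\ell:\Gal_K\to\GL(V_\ell)\}_\ell
\end{equation}
form a strictly compatible system. Write $\Gamma_\ell\subset\GL_k(\Q_\ell)$ for the image of the semisimplification $\Phi_\ell^{\sms}$, and $\bG_\ell\subset\GL_{k,\Q_\ell}$ for its Zariski closure. By Serre \cite{Se81a}, a finite extension of $K$ makes every $\bG_\ell$ connected. We assume that it has been made. For projective $X$, the Mumford--Tate conjecture predicts a reductive subgroup $\bG_\Q\subset\GL_{k,\Q}$ such that
\begin{equation}\label{conj}
\bG_\ell\ \text{ and }\ \bG_\Q\times_\Q\Q_\ell\ \text{ are conjugate under }\GL_k(\Q_\ell)
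\end{equation}
for every $\ell$.

Serre \cite{Se81a} proved that the formal character of $\bG_\ell$ does not depend on $\ell$. Hui \cite{Hui13} proved the same for the \emph{formal bi-character}. This is the conjugacy class, over an algebraic closure, of the chain $\bT^{\sms}\subset\bT\subset\GL_k$, where $\bT$ is a maximal torus of $\bG_\ell$ and $\bT^{\sms}=\bT\cap\bG_\ell^{\der}$. On a set of primes of density $1$, (\ref{conj}) was obtained by Larsen--Pink for certain absolutely irreducible systems \cite[Proposition 9.10]{LP92}, and by Pink for abelian varieties with geometric endomorphism ring $\Z$ \cite[Theorem 5.13]{Pi98}.

Let $\g_\ell$ be the complexified Lie algebra of $\bG_\ell$. One says that $\bG_\ell$ is \emph{of type A} if each simple factor of $\g_\ell$ is some $A_n$. Hui reached all large primes under the following assumption.

\begin{hypA}
Some $\bG_{\ell_0}$ is of type A, with no factor $A_1$, $A_2$, $A_3$, $A_5$, $A_7$ or $A_8$, and with at most one factor $A_4$.
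\end{hypA}

It implies that the $\bG_\ell$ are conjugate over $\C$ and that, as abstract groups, they have a common quasi-split $\Q$-form for $\ell\gg0$ \cite[Theorem 1.2]{Hui18}. The later result \cite[Theorem 1.6]{Hui25} covers all primes. It takes conjugacy over $\C$ as a hypothesis, along with ordinariness and invariance of roots (Definition \ref{defs}). Hui--Yu \cite[Theorem 1.8]{HY26} prove conjugacy over $\C$ for irreducible type A systems without certain tensor factors.

In \cite{Hui18} and \cite[Theorem 1.8]{HY26} the hypotheses ensure that the formal bi-character determines the group. In general it does not determine the Lie algebra, or even whether the group is of type A. The subgroups $\mathrm{SO}_6$, $\SL_2^3$ and $\mathrm{Sp}_6$ of $\GL_6$ share a maximal torus. So do the subgroups of types $A_8$, $A_4^2$, $A_2^4$, $A_1^8$ and $E_8$ of $\GL_{248}$. We treat all type A factors, under the following consequence of Hypothesis A.

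\begin{hypB}
The primes $\ell$ for which $\bG_\ell$ is of type A do not form a set of Dirichlet density $0$.
\end{hypB}

\begin{definition}\label{defs}
The group $\bG_\ell$ has \emph{invariant roots} if, over $\bar\Q_\ell$, every element of $\GL_k$ that normalizes $\bT$ and $\bT^{\sms}$ preserves the roots of $\bG_\ell$. We write $\bG_\ell^{\scn}$ for the simply connected cover of $\bG_\ell^{\der}$. The group $\Gamma_\ell^{\scn}\subset\bG_\ell^{\scn}(\Q_\ell)$ is obtained by projecting $\Gamma_\ell$ to the quotient of $\bG_\ell$ by its radical and then taking the inverse image.
\end{definition}

\begin{thm}\label{main}
Suppose that the system \textup{(\ref{sys})} satisfies Hypothesis A$'$.
\begin{enumerate}[(i)]
\item For all sufficiently large $\ell$, the group $\bG_\ell$ is quasi-split of type A, and $\g_\ell$ is isomorphic to a fixed Lie algebra $\g$.
\item There is a connected quasi-split reductive group $\bG_\Q$ over $\Q$ with a central isogeny
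$$\bG_\ell\to\bG_\Q\times_\Q\Q_\ell$$
for all sufficiently large $\ell$. In particular $\mathrm{Lie}(\bG_\ell)\cong\mathrm{Lie}(\bG_\Q)\otimes\Q_\ell$ for these $\ell$.
\item One can choose $\bG_\Q$ inside $\GL_{k,\Q}$ so that \textup{(\ref{conj})} holds for all sufficiently large $\ell$, provided that one of the following is true.
\begin{enumerate}[(a)]
\item $\g$ has no factor $A_1$, at most three factors $A_2$, and at most one factor $A_4$.
\item For a set of primes that is not of Dirichlet density $0$, the group $\bG_\ell$ has invariant roots and has no direct factor $\SL_2$ or $\PGL_2$ over $\bar\Q_\ell$.
\end{enumerate}
\end{enumerate}
\end{thm}

\noindent\textbf{Example:} Part (ii) allows $\g=A_1^{\oplus8}\oplus A_2^{\oplus4}\oplus A_4^{\oplus2}\oplus Z$, with $Z$ abelian. Part (iii) allows $\g=A_2\oplus A_3^{\oplus2}\oplus A_5\oplus A_7\oplus A_8\oplus Z$.

\medskip
Hypothesis A implies both (a) and (b) \cite[\S3]{Hui18}. So (iii) contains \cite[Theorem 1.2(ii)]{Hui18}, and it answers the question on $\Q$-forms of the embeddings raised at the end of \cite[\S5.1]{Hui18}. The applications to Galois images in that paper now hold for every system satisfying Hypothesis A$'$.

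\begin{cor}\label{image}
Assume Hypothesis A$'$, and extend $\bG_\Q^{\scn}$ to a semisimple group scheme $\cG^{\scn}$ over some $\Z[\frac1N]$. For all sufficiently large $\ell$,
$$\Gamma_\ell^{\scn}\cong\cG^{\scn}(\Z_\ell),$$
and the image of the semisimplified mod $\ell$ reduction of $\Phi_\ell$ has the same non-abelian composition factors as $\cG^{\scn}(\F_\ell)$.
\end{cor}

\begin{remark}\label{depend}
We use an effective Chebotarev theorem (Theorem \ref{cheb}) that follows from the zero-free half-plane for Dedekind zeta functions established in preprints of 2026. It also follows from the generalized Riemann hypothesis. If $\bG_\ell$ is of type A on a set of Dirichlet density $1$, then our proofs of (i), and of (iii) in case (b), do not use it.
\end{remark}

Here is the plan of the proof. The group $\Gal_\Q$ acts on the characters of the Frobenius torus at a place $v$ of $K$. By varying $v$ we can prescribe this action at finitely many primes (\S\ref{s2}). In particular, the inertia group at $\ell$ can be made to act through an elliptic element of the Weyl group of $\bG_\ell$. The Chebotarev theorem moves this element into the Weyl group at an auxiliary prime of type A, where there is only one elliptic class. This gives (i), with no exceptional set of density $0$ (\S\ref{s4}). A second moment estimate and a counting lemma then show that the Galois groups of almost all Frobenius tori contain a normal Weyl group of type $\g$. The quotient acts on the Dynkin diagram and defines $\bG_\Q$. Finally, the tamely ramified tori of $\bG_\ell$ are enough to identify its form, by the rigidity results of \S\ref{s3}.

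Frobenius tori are due to Serre. The idea of comparing their Galois actions with the Weyl groups at varying $\ell$ is due to Larsen--Pink \cite{LP92}. The passage from a Galois action on a root datum to a quasi-split group follows \cite{Hui18}.

\begin{remark}
Theorem \ref{main} falls short of the full conjecture in type A. It omits finitely many primes, it needs more than one type A prime, and in general it leaves an isogeny. Two examples show why our method does not always remove the isogeny. First, $\SL_2$ and $\mathrm{SO}_3$ have the same formal character and Weyl group in $\GL_3$. Second, if $W$ is of type $A_4^2$ in $W(E_8)$, then $N(W)/W$ is cyclic of order $4$. Its two generators are non-conjugate cosets that meet the same conjugacy classes of $W(E_8)$.
\end{remark}

\section{Some results on Frobenius tori}\label{s2}

\subsection{Frobenius tori and maximality}
Let $v$ be a finite place of $K$ at which $X$ has good reduction, with norm $Nv$ and residue characteristic $p_v$. The characteristic polynomial $P_v$ of the geometric Frobenius $\Frob_v$ has coefficients in $\Z$ and roots of absolute value $Nv^{i/2}$ \cite{De80}. Let $L_v$ be its splitting field. Density means natural density for sets of places $v$, and Dirichlet density for sets of primes $\ell$.

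\begin{thm}[Serre, Hui]\label{frob}
After a finite extension of $K$, there is a set $\sV$ of places of density $1$ with the following property. For each $v\in\sV$ there are tori $\bT_v^{\sms}\subset\bT_v\subset\GL_{k,\Q}$, with $L_v$ the splitting field of $\bT_v$, such that for every $\ell\neq p_v$:
\begin{enumerate}[(i)]
\item $\Phi_\ell^{\sms}(\Frob_v)$ generates a Zariski dense subgroup of a maximal torus $\bT_{v,\ell}$ of $\bG_\ell$;
\item the chain $\bT_{v,\ell}\cap\bG_\ell^{\der}\subset\bT_{v,\ell}$ is $\GL_k(\Q_\ell)$-conjugate to the base change of $\bT_v^{\sms}\subset\bT_v$.
\end{enumerate}
\end{thm}

This is the construction of \cite[\S\S2.3--2.4]{Hui18}, based on \cite{Se81a} and \cite[\S3]{Hui13}. One adds to $\Phi_\ell^{\sms}$ the abelian system of a faithful representation of a Serre group, and enlarges $K$ until the sum has connected monodromy. The Frobenius torus of the sum is maximal unless the Frobenius element lies in a certain proper closed subvariety, which excludes a set of places of density $0$. The torus $\bT_v$ is its first projection, and $\bT_v^{\sms}$ is the identity component of the kernel of the second.

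The extension of $K$ does not change $\bG_\ell$, and we make it for the proof of Theorem \ref{main}. Fix $v_0\in\sV$ and put $L:=L_{v_0}$. We call a prime $\ell$ \emph{good} if $\ell>k$, $\ell\neq p_{v_0}$, and $\ell$ is unramified in $L$. For good $\ell$ the torus $\bT_{v_0,\ell}$ is unramified. If $\ell$ also splits completely in $L$, then $\bG_\ell$ is split.

\begin{thm}\label{max}
The subgroup $\Gamma_\ell^{\scn}\subset\bG_\ell^{\scn}(\Q_\ell)$ is hyperspecial maximal compact, and hence $\bG_\ell$ is quasi-split,
\begin{enumerate}[(i)]
\item for all $\ell$ in a set of density $1$ \cite[Theorem 3.17]{La95};
\item for all sufficiently large $\ell$ such that $\bG_\ell$ is of type A \cite[Theorem 1]{HL16}.
\end{enumerate}
\end{thm}

\subsection{Symmetries of the formal bi-character}
Choose diagonal tori $\bT_0^{\sms}\subset\bT_0\subset\GL_{k,\Q}$ representing the common formal bi-character. Let $\X$ be the character group of $\bT_0$, let $\Xi$ be the multiset of its $k$ weights, and let $\X^{\ab}$ be the group of characters trivial on $\bT_0^{\sms}$.

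\begin{definition}
Let $\Omega$ be the group of automorphisms of $\X$ that preserve $\Xi$ and $\X^{\ab}$. Let $\Omega_0\subset\Omega$ be the subgroup that fixes $\X^{\ab}$ pointwise.
\end{definition}

Since $\Xi$ generates $\X$, the order of $\Omega$ divides $k!$. Fix a rational $\Omega$-invariant inner product, and let $U$ be the orthogonal complement of $\X^{\ab}$ in $\X\otimes\R$. The group $\Omega_0$ acts faithfully on $U$. By the \emph{characteristic polynomial} of $x\in\Omega$ we mean $\det(1-tx\,|\,U)$. We call $x$ \emph{elliptic} if it fixes no nonzero vector of $U$. A \emph{Weyl subgroup} is a subgroup of $\Omega_0$ that is generated by reflections and fixes no nonzero vector of $U$.

For each $\ell$, identify a formal bi-character of $\bG_\ell$ with $\bT_0^{\sms}\subset\bT_0$ by conjugation over $\bar\Q_\ell$. The roots become a subset $R_\ell\subset\X$. They span $U$, because the Weyl group fixes exactly $\X^{\ab}\otimes\R$. So the Weyl group becomes a Weyl subgroup $W_\ell$.

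Fix embeddings $\Gal_{\Q_\ell}\subset\Gal_\Q$ and arithmetic Frobenius lifts $\Fr_\ell\in\Gal_{\Q_\ell}$. The character group of a maximal $\Q_\ell$-torus $\bS\subset\bG_\ell$ is identified with $\X$ up to $W_\ell$. The Galois action on it is a homomorphism
$$\theta_\bS:\Gal_{\Q_\ell}\to N_\Omega(W_\ell),$$
the \emph{type} of $\bS$, whose image preserves $R_\ell$. Its reduction
$$\psi_\ell:\Gal_{\Q_\ell}\to N_\Omega(W_\ell)/W_\ell$$
is the Galois action on the based root datum, and does not depend on $\bS$. For good $\ell$ it is unramified, and we write $\psi_\ell(\Fr_\ell)=W_\ell\sigma_\ell$.

In the same way, each $v\in\sV$ gives a homomorphism
$$\varphi_v:\Gal_\Q\to\Omega$$
with kernel $\Gal_{L_v}$. By Theorem \ref{frob},
\begin{equation}\label{local}
\varphi_v|_{\Gal_{\Q_\ell}}\ \text{ is $\Omega$-conjugate to the type of }\bT_{v,\ell}\qquad(\ell\neq p_v).
\end{equation}

\subsection{Prescribing local types}

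\begin{definition}
Let $\ell>k$ be prime, and let $\sigma\in\Omega$ normalize a Weyl subgroup $W$. A \emph{tame pair} for $W\sigma$ is a pair $(\tau,\phi)\in W\times W\sigma$ with $\phi\tau\phi^{-1}=\tau^\ell$.
\end{definition}

Weyl groups have rational characters, so $\tau^\ell$ is $W$-conjugate to $\tau$. Hence $\tau$ belongs to a tame pair whenever $\sigma$ preserves its $W$-conjugacy class.

For good $\ell$, fix an element $\iota_\ell$ of the inertia group that topologically generates its tame quotient.

\begin{lemma}\label{exist}
Let $\ell$ be good and let $(\tau,\phi)$ be a tame pair for $W_\ell\sigma_\ell$. Suppose that $\bG_\ell$ is quasi-split or that $\tau$ is elliptic. Then some maximal torus $\bS$ of $\bG_\ell$ has $\theta_\bS(\iota_\ell)=\tau$ and $\theta_\bS(\Fr_\ell)=\phi$.
\end{lemma}

\begin{proof}
The pair defines a tamely ramified lift of $\psi_\ell$. Such a lift amounts to a cocycle with values in the Weyl group of the quasi-split inner form of $\bG_\ell^{\ad}$. In a quasi-split semisimple group every such cocycle comes from a maximal torus \cite{Gi04,Ra04}. If $\tau$ is elliptic, this torus is anisotropic, so it transfers to every inner form \cite[\S10]{Ko86}.
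\end{proof}

The next argument is the one used by Prasad--Rapinchuk \cite{PR03} for Zariski dense subgroups.

\begin{lemma}\label{approx}
Let $\ell_1,\dots,\ell_s$ be distinct primes, and let $\bS_j$ be a maximal torus of $\bG_{\ell_j}$. For a set of $v\in\sV$ of positive density, $\varphi_v|_{\Gal_{\Q_{\ell_j}}}$ is $\Omega$-conjugate to $\theta_{\bS_j}$ for every $j$.
\end{lemma}

\begin{proof}
The image of $\Gal_K$ in $\bG_{\ell_j}^{\ad}(\Q_{\ell_j})$ is compact and Zariski dense, hence open. A closed subgroup of a product of pro-$\ell_j$ groups is the product of its projections. So the image in $\prod_j\bG_{\ell_j}^{\ad}(\Q_{\ell_j})$ is open as well.

Consider the regular elements of $\bG_{\ell_j}^{\ad}(\Q_{\ell_j})$ that are conjugate into the image of $\bS_j$. They form an open set, stable under conjugation, with $1$ in its closure. Thus the product of these sets meets the Galois image. Now apply the Chebotarev theorem and (\ref{local}), noting that a regular semisimple element lies in only one maximal torus.
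\end{proof}

\section{Weyl groups of type A}\label{s3}

\subsection{Characteristic polynomials}
A Weyl group is determined by its set of characteristic polynomials \cite{LP92,Ga05}. We need variants in which one set is only known to be contained in the other, or in which one group is not known to be generated by reflections.

Let $W=\prod_jS_{n_j}$ be of type A. If the nontrivial cycles of $w\in W$ have lengths $\lambda_1,\lambda_2,\dots$, its characteristic polynomial is $\prod_j(1-t^{\lambda_j})$ times an integer power of $1-t$. So the polynomial determines these lengths. The elliptic elements are those that are a full cycle in each factor. Their common characteristic polynomial, the \emph{Coxeter polynomial}, determines the $n_j$.

We call a conjugacy class in a Weyl group \emph{stable} if every automorphism of the root system preserves it.

\begin{lemma}\label{two}
A Weyl group that is not of type A has two stable elliptic classes with different characteristic polynomials.
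\end{lemma}

\begin{proof}
The Coxeter class is stable and elliptic. Choose an irreducible type other than $A_n$ that occurs, and change the class on all factors of that type as follows. Use $-1$ if it lies in the factor. For $D_n$ with $n\geq5$ odd, use two negative cycles of lengths $n-2$ and $2$. For $E_6$, use the fourth power of a Coxeter element.
\end{proof}

\begin{lemma}\label{degrees}
Let $W$ and $W'$ be Weyl subgroups, with $W$ of type A. Suppose that $W'$ has no more reflections than $W$, and that the characteristic polynomial of each stable class of $W$ occurs in $W'$. Then $W'$ has the same type as $W$.
\end{lemma}

\begin{proof}
Let $d_j$ and $d_j'$ be the degrees of the two groups. Every characteristic polynomial of $W'$ divides $\prod(1-t^{d'_j})$ \cite[Theorem 3.4]{Sp74}. Take the stable class of $W$ with $\lfloor n/d\rfloor$ cycles of length $d$, and otherwise fixed points, in each factor $S_n$. A primitive $d$th root of unity has the same multiplicity in its characteristic polynomial as in $\prod(1-t^{d_j})$. Hence $\prod(1-t^{d_j})$ divides $\prod(1-t^{d'_j})$. The sum of the degrees is the rank plus the number of reflections. So the two products are equal, and $W$ and $W'$ have the same degrees.

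From now on we use only this equality and an element $c\in W'$ whose characteristic polynomial is the Coxeter polynomial of $W$. We argue by induction on the rank. Let $n$ be the largest degree. If $W'$ has a factor $S_n$, then $c$ is an $n$-cycle in it, and we may cancel one $S_n$ from both groups.

Suppose it has none. An irreducible Weyl group not of type A has even largest degree $h\geq4$, and $h-1$ is not one of its degrees. So $n\geq4$ is even, and each degree $n-1$ of $W'$ comes from a factor $S_{n-1}$. Let $r_m$ be the number of factors $S_m$ of $W$. Then $W'$ has $r_n+r_{n-1}$ factors $S_{n-1}$, so a primitive $(n-1)$th root of unity is an eigenvalue of $c$ at least that often. Its multiplicity in the Coxeter polynomial of $W$ is $r_{n-1}$. Since $r_n>0$, this is a contradiction.
\end{proof}

\begin{lemma}\label{gassmann}
Let $W$ be a Weyl subgroup of type A and let $\Delta\subset\Omega_0$ be any subgroup. Suppose that every polynomial is the characteristic polynomial of the same proportion of elements in $\Delta$ as in $W$. Then $\Delta$ is a Weyl subgroup of the same type as $W$.
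\end{lemma}

\begin{proof}
Looking at the identity gives $|\Delta|=|W|$, so the numbers of elements agree too. Let $\Delta_0\subset\Delta$ be generated by the reflections. If $\Delta_0$ were not of type A, it would have a reflection subgroup $B_2$, $D_4$ or $G_2$. It would then contain an element with an eigenvalue of order $4$ or $6$ but without the eigenvalue $-1$, and $W$ has no such element. So $\Delta_0=\prod S_{m_j}$.

For $W=\prod S_{n_j}$ and $d\geq2$, let $b_d=\sum_j\binom{n_j}{d}$. This counts the $d$-sets of letters that belong to a single factor. Let $e_d$ count the ordered pairs formed by such a $d$-set and such a $2$-set disjoint from it. Sorting all pairs by the size of their intersection gives
\begin{equation}\label{count}
b_db_2=e_d+d(d+1)b_{d+1}+\tbinom d2b_d.
\end{equation}
Define $b'_d$ and $e'_d$ likewise for $\Delta_0$. Up to positive factors depending only on $d$, the number $b_d$ counts the $d$-cycles, and $e_d$ counts the products of a $d$-cycle and a disjoint transposition. Characteristic polynomials recognize these elements. Hence $b'_d\leq b_d$ and $e'_d\leq e_d$. Also $b'_2=b_2$, as $\Delta_0$ contains every reflection of $\Delta$.

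By (\ref{count}), the equality $b'_d=b_d$ now forces $b'_{d+1}=b_{d+1}$. So $b'_d=b_d$ for all $d\geq2$, and the multisets $\{m_j\}$ and $\{n_j\}$ coincide. Therefore $|\Delta_0|=|W|=|\Delta|$.
\end{proof}

\subsection{Rigidity of cosets}
In this subsection $\ell>k$ is prime, and $W$, $W'$ are Weyl subgroups of one and the same type A root system. They are normalized by $\sigma,\sigma'\in\Omega$ respectively. We assume:
\begin{equation}\label{star}
\text{every tame pair for $W'\sigma'$ is $\Omega$-conjugate to a tame pair for $W\sigma$.}
\end{equation}

\begin{prop}\label{rigid}
There is an isomorphism between the Dynkin diagrams of $W'$ and $W$ that carries the automorphism induced by $\sigma'$ to the one induced by $\sigma$.
\end{prop}

\begin{proof}
Consider a $\sigma$-orbit consisting of $f$ factors $S_n$. The power $\sigma^f$ acts on the reflection representation of one of them by an element of $\epsilon S_n$, where $\epsilon=\pm1$. We take $\epsilon=1$ if $n=2$. Call $(n,f,\epsilon)$ the \emph{label} of the orbit. We must show that the two cosets have the same multiset of labels.

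For $x\in W\sigma$, the power $x^f$ acts on that representation as $\epsilon w$. As $x$ varies, the permutations $w$ for the different orbits take all values independently. If $w$ has cycle lengths $\lambda_j$, fixed points included, then the orbit contributes
$$\prod_j(1-u^{\lambda_j})/(1-u),\qquad u=\epsilon t^f,$$
to the characteristic polynomial. Let $U_n\subset U$ be the sum of the reflection representations of the factors $S_m$ with $m\leq n$. Maximizing the multiplicity of each root shows that the least common multiple of the characteristic polynomials of $W\sigma$ on $U_n$ is
$$O_n(t)=\prod_{\substack{(m,f,\epsilon)\\ m\leq n}}\ \prod_{d=2}^m\bigl(1-(\epsilon t^f)^d\bigr).$$
Define $U_n'$ and $O'_n$ likewise. The polynomials $O_n$ and $O'_n$ have the same degree.

We claim that each characteristic polynomial of $W'\sigma'$ on $U'_n$ occurs for $W\sigma$ on $U_n$. Let $\tau\in W'$ be a full cycle in each factor $S_m$ with $m>n$, and trivial in the others. Complete it to a tame pair $(\tau,\phi)$. We may multiply $\phi$ by any element of the other factors, so $\phi|U_n'$ can be any element of $W'\sigma'|U'_n$. A conjugate of $\tau$ in $W$ has the same cycle lengths. By descending induction on $m>n$, its $m$-cycles fill the factors $S_m$ of $W$. So its fixed space is $U_n$, and (\ref{star}) proves the claim. In particular $O'_n$ divides $O_n$, whence $O'_n=O_n$.

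Suppose that the labels differ, and take the lexicographically first $(n,f)$ at which they do. Let $r_\pm$ and $r'_\pm$ be the multiplicities of $(n,f,\pm1)$. Cancel the earlier labels from $O_n=O'_n$. The coefficient of $t^{2f}$ then gives
$$r_++r_-=r'_++r'_-.$$
So $n\geq3$. Now consider the trace of $x^f$ on $U_n$. The earlier orbits have the same range of contributions for both cosets, and the later ones contribute $0$. The orbits labelled $(n,f,\pm1)$ together contribute a number with maximum $f((n-1)r_++r_-)$ and minimum $-f(r_++(n-1)r_-)$. By the claim, $r'_+\leq r_+$ and $r'_-\leq r_-$. Hence $r'_\pm=r_\pm$, a contradiction.
\end{proof}

Let $\widetilde W$ be generated by all the reflections in $\Omega_0$; compare \cite[\S2.1]{HY26}. It is a Weyl subgroup, normal in $\Omega$. We call the irreducible $\widetilde W$-summands $U_1$ of $U$ the \emph{blocks}. We write $\widetilde W_1$, $W_1$, $W_1'$ for the parts of $\widetilde W$, $W$, $W'$ that act on a block $U_1$.

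\begin{prop}\label{cosets}
Suppose in addition that $W$ has no factor $A_1$, at most three factors $A_2$, and at most one factor $A_4$. Then some element of $\Omega$ conjugates $W'$ to $W$ and $W'\sigma'$ to $W\sigma$.
\end{prop}

\begin{proof}
The groups $W_1$ and $W_1'$ are reflection subgroups of full rank in $\widetilde W_1$. The classification of reflection subgroups (see \cite{DPR13}) leaves these possibilities.
\begin{itemize}
\item Type $A_n$: the whole group.
\item Types $B_n$ and $D_n$: the product of the groups $W(D_3)$ attached to a partition of the coordinates into triples.
\item Type $G_2$: the group $S_3$ generated by one of the two classes of reflections.
\item $A_2^2$ in $F_4$; $A_7$ or $A_5A_2$ in $E_7$; $A_8$ in $E_8$. Each forms one conjugacy class, and the normalizer of $W_1$ is $\pm W_1$.
\item $A_2^3$ in $E_6$. This forms one conjugacy class, and $N(W_1)/W_1\cong S_3$ permutes the three factors faithfully.
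\end{itemize}
In the last two items, an element of $\Omega$ that preserves the block acts on it through $\pm\widetilde W_1$. For $F_4$ this holds because a rational isometry cannot exchange long and short root lines.

We choose a tame pair $(\tau,\phi)$ for $W'\sigma'$. Let $\tau$ have order $3$ in each factor $W(D_3)$ of the second item, be a reflection in each block $G_2$, and be trivial elsewhere. In each $\sigma'$-orbit of blocks pick one block $U_1$, and let $m$ be the length of the orbit. In the fourth item, adjust $\phi$ by an element of $W'_1$ so that $\phi^m|U_1=\pm u$, with $u\in W_1'$ as follows. For $A_7$, take a $7$-cycle. For $A_5A_2$, take a product of three disjoint $3$-cycles. Otherwise take $u=1$. By (\ref{star}) we may replace $(W,\sigma)$ by a conjugate and assume that $\tau\in W$ and $\phi\in W\sigma$.

For each chosen block we find $g\in\widetilde W_1$ such that
\begin{equation}\label{block}
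gW'_1g^{-1}=W_1,\qquad g\phi^mg^{-1}\phi^{-m}\in W_1.
\end{equation}
In the first three items $W_1=W'_1$, because $\tau$ determines the triples or the class of reflections. Take $g=1$.

In the fourth item, $u$ lies in $\pm W_1$ and has odd order, so $u\in W_1$. In $E_7$ this forces $W_1$ and $W_1'$ to have the same type. Any $g$ that conjugates $W'_1$ to $W_1$ then satisfies (\ref{block}).

A block $E_6$ contains all the factors $A_2$, so $m=1$. By Proposition \ref{rigid}, $\phi$ permutes the factors of $W_1$ and those of $W'_1$ with the same cycle type. Take any $g$ conjugating $W'_1$ to $W_1$. Correcting it by an element of $N(W_1)$ gives (\ref{block}).

Let $w$ be the product, over the orbits of blocks, of the elements $\prod_{j=0}^{m-1}\phi^jg\phi^{-j}$. Then $wW'w^{-1}=W$. Moreover $w\phi w^{-1}\phi^{-1}$ is the product of the commutators in (\ref{block}), so it lies in $W$.
\end{proof}

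\section{$\ell$-independence of $\g_\ell$}\label{s4}

\subsection{A second moment estimate}
For a Galois extension $M/F$ of number fields and a conjugacy class $C$ of its group, let $\pi_C(x)$ count the unramified places of $F$ with norm at most $x$ and Frobenius class $C$.

\begin{thm}\label{cheb}
There are absolute constants $\delta,c>0$ such that, for all $M/F$, all $C$ and all $x\geq2$,
$$\Bigl|\pi_C(x)-\frac{|C|}{[M:F]}\mathrm{Li}(x)\Bigr|\leq c\,x^{1-\delta}\bigl([M:\Q]+\log|\mathrm{disc}\,M|\bigr)^c.$$
\end{thm}

This is a weak form of \cite[Theorem 1.1]{FSW26}, combined with the existence of one constant $\beta<1$ such that no Dedekind zeta function vanishes for $\mathrm{Re}(s)>\beta$. The latter is due to Cureton--Thorner and to Liu, following \cite{Op26}; see the introduction and main theorem of \cite{Liu26}. Under the generalized Riemann hypothesis the theorem follows from \cite{LO77}. We also use the bound \cite[\S1]{Se81b}
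\begin{equation}\label{disc}
\log|\mathrm{disc}\,M|\leq[M:\Q]\sum_{p\,\mid\,\mathrm{disc}\,M}\bigl(\log p+\log[M:\Q]\bigr).
\end{equation}

For a real class function $f$ on $\Omega$ and a good prime $\ell$, let $m_\ell(f)$ be the mean of $f$ over $W_\ell\sigma_\ell$. Put $\sV_x=\{v\in\sV:Nv\leq x\}$. Integrals over Galois groups are taken for the Haar probability measure. Nothing is assumed about the type of $\bG_\ell$ in this subsection.

\begin{prop}\label{moment}
Let $F/\Q$ be a finite Galois extension and let $f,f'$ be real class functions on $\Omega$. Put $y=\exp\sqrt{\log x}$ and
$$A(y)=\frac{[F:\Q]}{\log\log y}\sum_{\ell}\frac{m_\ell(f)m_\ell(f')}{\ell},$$
summed over the good primes $\ell\leq y$ that split completely in $F$. As $x\to\infty$,
$$\frac1{|\sV_x|^2}\sum_{v,v'\in\sV_x}\Bigl(\int_{\Gal_F}(f\circ\varphi_v)(f'\circ\varphi_{v'})-A(y)\Bigr)^2\to0.$$
\end{prop}

\begin{proof}
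Put $y_0=\exp((\log\log x)^2)$, so that $\log\log y_0=o(\log\log y)$. Let $\mathscr P$ consist of the primes in $(y_0,y]$ that split completely in $F$ and lie in the set of Theorem \ref{max}(i). Then $\sum_{\ell\in\mathscr P}1/\ell\sim[F:\Q]^{-1}\log\log y$. Write $\E$ for the average over $\ell\in\mathscr P$ with weights $1/\ell$. Thus
\begin{equation}\label{e1}
A(y)=\E\,m_\ell(f)m_\ell(f')+o(1).
\end{equation}
Put $a_\ell(v)=f(\varphi_v(\Fr_\ell))$ and $a'_\ell(v)=f'(\varphi_v(\Fr_\ell))$.

\emph{Fixing $v,v'$ and varying $\ell$.} The field $FL_vL_{v'}$ has bounded degree. A prime that ramifies in $L_v$ divides the discriminant of the squarefree part of $P_v$, which is $x^{O(1)}$. By (\ref{disc}), the logarithm of the discriminant of $FL_vL_{v'}$ is $O(\log x)$. So Theorem \ref{cheb} counts the primes up to $z$ in each Frobenius class with error $o(z/\log z)$, uniformly for $z\geq y_0$. Partial summation gives, uniformly in $v,v'\in\sV_x$,
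\begin{equation}\label{e2}
\E\,a_\ell(v)a'_\ell(v')=\int_{\Gal_F}(f\circ\varphi_v)(f'\circ\varphi_{v'})+o(1).
\end{equation}

\emph{Fixing $\ell$ and varying $v$.} Let $\ell\in\mathscr P$. The image of $\Gamma_\ell$ in $\bG_\ell^{\ad}(\Q_\ell)$ normalizes the hyperspecial group $\Gamma_\ell^{\scn}$. So it lies in $\cG_\ell(\Z_\ell)$, where $\cG_\ell$ is the corresponding adjoint group scheme. Its reduction $H_\ell\subset\cG_\ell(\F_\ell)$ contains the image $H_\ell^+$ of $\cG_\ell^{\scn}(\F_\ell)$. The group $H_\ell^+$ is a product of simple groups of Lie type in characteristic $\ell$, and $\cG_\ell(\F_\ell)/H_\ell^+$ is abelian of bounded order.

Suppose that $v\nmid\ell$ and that $\Frob_v$ has regular semisimple image in $H_\ell$. Then its connected centralizer in $\cG_\ell$ is a maximal torus over $\Z_\ell$. By (\ref{local}), $\varphi_v(\Fr_\ell)$ is conjugate to the type $\phi\in W_\ell\sigma_\ell$ of the special fiber of this torus.

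A maximal $\F_\ell$-torus $T$ of type $\phi$ has $|\cG_\ell(\F_\ell)|/(|T(\F_\ell)|\,|Z_{W_\ell}(\phi)|)$ conjugates, and these are all the tori of that type \cite[\S3.3]{Ca85}. The group $T(\F_\ell)$ surjects onto $\cG_\ell(\F_\ell)/H_\ell^+$ by Lang's theorem, and a proportion $1-O(1/\ell)$ of its elements is regular. So in each coset of $H_\ell^+$, the regular semisimple elements of type $\phi$ have proportion $|Z_{W_\ell}(\phi)|^{-1}+O(1/\ell)$; compare \cite[\S4]{JKZ13}. The main term is the proportion of the $W_\ell$-class of $\phi$ in $W_\ell\sigma_\ell$.

For distinct $\ell,p\in\mathscr P$, the groups $H_\ell$ and $H_p$ have no common non-abelian composition factor. By Goursat's lemma, the image of $\Gal_K$ in $H_\ell\times H_p$ contains $H_\ell^+\times H_p^+$. The corresponding field ramifies only above $\ell$, $p$ and a fixed finite set. So its degree and, by (\ref{disc}), the logarithm of its discriminant are $y^{O(1)}=x^{o(1)}$. Write a bar for the mean over $\sV_x$. Theorem \ref{cheb} gives, uniformly in $\ell\neq p$,
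\begin{equation}\label{e3}
\overline{a_\ell}=m_\ell(f)+o(1),\qquad\overline{a_\ell a_p}=m_\ell(f)m_p(f)+o(1).
\end{equation}
The same holds for $a'$ and $f'$.

Now expand the square of $\E\bigl(a_\ell(v)a'_\ell(v')-m_\ell(f)m_\ell(f')\bigr)$ and average over $(v,v')$. Each term with $\ell\neq p$ is $o(1)$ by (\ref{e3}). The terms with $\ell=p$ are bounded and have total weight $o(1)$. With (\ref{e1}) and (\ref{e2}) this proves the proposition.
\end{proof}

\begin{cor}\label{dim}
The dimension of $\bG_\ell$ is constant on a set of primes of density $1$.
\end{cor}

\begin{proof}
Let $N_\ell$ be the number of reflections in $W_\ell$, so that $\dim\bG_\ell=\dim\bT_0+2N_\ell$. Let $N$ be the least integer such that $\{\ell:N_\ell=N\}$ is not of density $0$. Let $f$ be the character of $\mathrm{Sym}^N(U)\otimes\det U$. Then $m_\ell(f)$ is the trace of $\sigma_\ell$ on the $W_\ell$-invariants. Every anti-invariant polynomial is a multiple of the product of the positive roots. So $m_\ell(f)=0$ if $N_\ell>N$, and $m_\ell(f)=\pm1$ if $N_\ell=N$. For $F=\Q$ and $f'=f$ this gives
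$$A(y)=\frac1{\log\log y}\sum_{\ell\leq y,\ N_\ell=N}\frac1\ell+o(1).$$
The integrals in Proposition \ref{moment} are dimensions of spaces of invariants, so the distance from $A(y)$ to $\Z$ tends to $0$. The jumps of $A$ also tend to $0$. Hence $A(y)$ converges to $0$ or to $1$, and the choice of $N$ excludes $0$.
\end{proof}

\subsection{Passing to all good primes}
The next theorem does not use Theorem \ref{cheb}.

\begin{thm}\label{all}
Let $\ell_0$ be a good prime such that $\bG_{\ell_0}$ is quasi-split of type A. Suppose that $\dim\bG_p\leq\dim\bG_{\ell_0}$ for all $p$ in a set of density $1$. Then $\g_\ell\cong\g_{\ell_0}$ for every good prime $\ell$.
\end{thm}

\begin{proof}
Let $\ell\neq\ell_0$ be good, and let $\tau\in W_\ell$ lie in a stable elliptic class. Let $\tau_1,\dots,\tau_s$ represent the stable classes of $W_{\ell_0}$. Both $\bG_\ell$ and $\bG_{\ell_0}$ have an unramified maximal torus. So Lemmas \ref{exist} and \ref{approx} give places $v,v_1,\dots,v_s\in\sV$ such that:
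\begin{itemize}
\item $\varphi_v$ is unramified at $\ell_0$, and $\varphi_v(\iota_\ell)$ is conjugate to $\tau$;
\item $\varphi_{v_j}$ is unramified at $\ell$, and $\varphi_{v_j}(\iota_{\ell_0})$ is conjugate to $\tau_j$.
\end{itemize}
The element $g=\iota_\ell\iota_{\ell_0}\in\Gal_\Q$ is trivial on $L$. Its images under $\varphi_v$ and $\varphi_{v_j}$ are conjugate to $\tau$ and $\tau_j$.

By the Chebotarev theorem there is a large prime $p$ with $\dim\bG_p\leq\dim\bG_{\ell_0}$ whose Frobenius class in $LL_vL_{v_1}\cdots L_{v_s}$ is that of $g$. It splits completely in $L$, so $\psi_p$ is trivial. By (\ref{local}), $W_p$ contains conjugates of $\tau,\tau_1,\dots,\tau_s$. Lemma \ref{degrees} shows that $W_p$ has the type of $W_{\ell_0}$. Since $\tau$ is elliptic, its characteristic polynomial is therefore the Coxeter polynomial of $W_{\ell_0}$.

This holds for every stable elliptic class of $W_\ell$. By Lemma \ref{two}, $W_\ell$ is of type A. It has the same Coxeter polynomial as $W_{\ell_0}$, hence the same type. The centers of $\g_\ell$ and $\g_{\ell_0}$ both have dimension equal to the rank of $\X^{\ab}$.
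\end{proof}

\section{Proofs of the main results}\label{s5}

We assume Hypothesis A$'$ from now on.

\subsection{Proof of Theorem \ref{main}(i)}
By Corollary \ref{dim}, there are arbitrarily large primes $\ell_0$ such that $\bG_{\ell_0}$ is of type A and $\dim\bG_p=\dim\bG_{\ell_0}$ on a set of density $1$. Take one that is good and so large that Theorem \ref{max}(ii) applies. Theorem \ref{all} gives $\g_\ell\cong\g:=\g_{\ell_0}$ for all good $\ell$. By Theorem \ref{max}(ii) again, $\bG_\ell$ is quasi-split for $\ell\gg0$.

If the type A primes have density $1$, then Corollary \ref{dim} is not needed. Among the sufficiently large type A primes, take $\ell_0$ with $\dim\bG_{\ell_0}$ maximal. \qed

\subsection{Proof of Theorem \ref{main}(ii)}

\begin{prop}\label{generic}
For all $v$ in a set $\sV^*\subset\sV$ of density $1$, the group $\varphi_v(\Gal_L)$ is a Weyl subgroup of type $\g$.
\end{prop}

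\begin{proof}
If a good prime $\ell$ splits completely in $L$, then $W_\ell\sigma_\ell=W_\ell$ is a Weyl subgroup of type $\g$. By (\ref{local}) and the Chebotarev theorem, $\varphi_v(\Gal_L)\subset\Omega_0$.

Apply Proposition \ref{moment} with $F=L$, with $f'=1$, and with $f$ the indicator function of the elements having a given characteristic polynomial. Then $A(y)$ tends to the proportion of such elements in the Weyl group of $\g$. The integral is the corresponding proportion in $\varphi_v(\Gal_L)$, and it takes only finitely many values. So the two proportions agree for all $v$ in a set of density $1$. There are finitely many polynomials to consider, and Lemma \ref{gassmann} applies.
\end{proof}

\begin{prop}\label{global}
There are a Weyl subgroup $W$ of type $\g$ and a homomorphism
$$\psi:\Gal(L/\Q)\to N_\Omega(W)/W$$
such that, for all sufficiently large $\ell$, every tame pair for $W_\ell\sigma_\ell$ is $\Omega$-conjugate to a tame pair for the coset $\psi(\Fr_\ell)$.
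\end{prop}

\begin{proof}
Each $v\in\sV^*$ gives a pair $(W,\psi)$, with $W=\varphi_v(\Gal_L)$ and $\psi=\varphi_v\bmod W$. Only finitely many pairs arise. Say that a pair \emph{admits} a maximal torus $\bS\subset\bG_\ell$ if some $\Omega$-conjugate of $\theta_\bS$ lifts $\psi|_{\Gal_{\Q_\ell}}$.

Suppose that each pair fails to admit some torus at infinitely many primes. Choose one such torus for each pair, all at different primes. By Lemma \ref{approx}, some $v\in\sV^*$ realizes all of their types. The pair attached to this $v$ then admits all the chosen tori, a contradiction.

So one pair admits every maximal torus of $\bG_\ell$ for $\ell\gg0$. For such $\ell$ the homomorphism $\psi$ is unramified and $\bG_\ell$ is quasi-split. Lemma \ref{exist} completes the proof.
\end{proof}

Through $\psi$, the group $\Gal_\Q$ acts on the Dynkin diagram of $W$. Let $\bH$ be the quasi-split adjoint $\Q$-group defined by this action. For $\ell\gg0$, both $\bG_\ell^{\ad}$ and $\bH\times_\Q\Q_\ell$ are quasi-split with unramified Galois action. By Propositions \ref{global} and \ref{rigid}, their Dynkin diagrams are isomorphic compatibly with Frobenius. Hence the two groups are isomorphic.

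By Theorem \ref{frob}, the $\Q$-torus $\mathbf C=\bT_{v_0}/\bT_{v_0}^{\sms}$ is a form of $\bG_\ell/\bG_\ell^{\der}$ for all $\ell\neq p_{v_0}$. Put $\bG_\Q=\bH\times\mathbf C$. The natural map $\bG_\ell\to\bG_\ell^{\ad}\times(\bG_\ell/\bG_\ell^{\der})$ is the required central isogeny. \qed

\subsection{Proof of Theorem \ref{main}(iii)}

\begin{lemma}\label{descent}
Let $R\subset\X$ be a root system whose Weyl group is a Weyl subgroup $W$, and suppose that $N_\Omega(W)$ preserves $R$. Let $\psi:\Gal_\Q\to N_\Omega(W)/W$ be a continuous homomorphism. Suppose that for $\ell\gg0$ some element of $\Omega$ carries $R_\ell$ to $R$ and $\psi_\ell$ to $\psi|_{\Gal_{\Q_\ell}}$. Then a quasi-split group $\bG_\Q\subset\GL_{k,\Q}$ satisfies \textup{(\ref{conj})} for $\ell\gg0$.
\end{lemma}

\begin{proof}
The roots and the reflections determine the coroots. So $(\X,R)$ defines a root datum, and $\psi$ defines a Galois action on the based root datum. Let $\bG_\Q$ be the associated quasi-split group.

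The multiset $\Xi$ is the character of a faithful representation of $\bG_\Q$ over $\bar\Q$, because it is one for $\bG_\ell$ and is $\Omega$-invariant. For the same reason this character is Galois invariant. An absolutely irreducible representation of a quasi-split group is defined over the field of definition of its highest weight \cite[\S3]{Ti71}. Restricting scalars, one Galois orbit of highest weights at a time, gives an embedding $\bG_\Q\subset\GL_{k,\Q}$ with character $\Xi$.

For $\ell\gg0$, adjust the given element of $\Omega$ by $W$ so that it matches the simple roots. It is then a Galois equivariant isomorphism of based root data. Both groups are quasi-split, so it comes from an isomorphism $\bG_\ell\cong\bG_\Q\times_\Q\Q_\ell$. This isomorphism preserves $\Xi$. The two representations on $\Q_\ell^k$ thus have the same character, and so they are isomorphic over $\Q_\ell$.
\end{proof}

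\emph{Case (a).} Take $(W,\psi)$ from Proposition \ref{global}. For $\ell\gg0$, Proposition \ref{cosets} gives an element of $\Omega$ that carries $W_\ell$ to $W$ and $\psi_\ell$ to $\psi|_{\Gal_{\Q_\ell}}$. In a factor $A_n$ with $n\geq2$, each root pairs to $-1$ with some coroot, so it is primitive in $\X$. Thus $R_\ell$ consists of the primitive vectors of $\X$ that are negated by a reflection of $W_\ell$. Define $R$ from $W$ in the same way, and apply Lemma \ref{descent}.

\emph{Case (b).} This case uses only part (i) and \S\ref{s2}. Let $C$ be an $\Omega$-conjugacy class of reflections in $\Omega_0$. The product of linear forms defining their hyperplanes transforms under a character $\epsilon_C:\Omega\to\{\pm1\}$. A reflection $s\in\Omega_0$ has $\epsilon_C(s)=-1$ exactly when $s\in C$. Let $\mathscr C$ be the set of classes that meet $W_\ell$ for infinitely many $\ell$.

We claim that each $C\in\mathscr C$ meets $W_\ell$ on a set of density $1$. Choose $r$ large primes at which it does. At each of them $\epsilon_C$ takes both values on $W_\ell\sigma_\ell$. So Lemmas \ref{exist} and \ref{approx} give $2^r$ places $v$ with distinct characters $\epsilon_C\circ\varphi_v$. Their quotients cut out a field of degree at least $2^r$. If $C$ misses $W_\ell$, then $\epsilon_C$ is trivial on $W_\ell$. By (\ref{local}), all but finitely many such $\ell$ split completely in that field. Letting $r\to\infty$ proves the claim.

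Hence there is a good prime $\ell_1$, in the set given by (b), such that $W:=W_{\ell_1}$ meets every class in $\mathscr C$. The set $R:=R_{\ell_1}$ is $\Omega$-stable. So $W$ is normal in $\Omega$ and contains all these classes. For $\ell\gg0$ we get $W_\ell\subset W$, and equality holds by (i).

All roots and coroots of $R$ are primitive. This was seen above for the roots of factors $A_n$ with $n\geq2$, and the argument for coroots is the same. If a root $\alpha$ of a factor $A_1$ is not primitive, then $\alpha=2\omega$ and $\X=\Z\omega\oplus\ker\alpha^\vee$. This splits off a direct factor $\SL_2$. Dually, an imprimitive coroot splits off $\PGL_2$. Both are excluded by (b).

A root and coroot of $R_\ell$ define a reflection of $W$, so they have the form $(c\alpha,c^{-1}\alpha^\vee)$ with $\alpha\in R$. Primitivity forces $c=\pm1$. Thus $R_\ell=R$ for $\ell\gg0$. By (\ref{local}), Lemma \ref{descent} applies with $\psi=\varphi_{v_0}\bmod W$. \qed

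\subsection{Proof of Corollary \ref{image}}
Let $\ell$ be large. Theorem \ref{main}(ii) gives $\bG_\ell^{\scn}\cong\bG_\Q^{\scn}\times_\Q\Q_\ell$. The subgroup $\Gamma_\ell^{\scn}$ is hyperspecial by Theorem \ref{main}(i) and Theorem \ref{max}(ii), the latter applied over the original field $K$. So is $\cG^{\scn}(\Z_\ell)$, and any two hyperspecial subgroups are conjugate under the adjoint group \cite[\S2.5]{Ti79}. This proves the first assertion.

The groups $\Gamma_\ell$ and $\Gamma_\ell^{\scn}$ are related by homomorphisms with abelian kernels and cokernels. The semisimplified reduction of $\Gamma_\ell$ has pro-$\ell$ kernel, as does the surjection $\cG^{\scn}(\Z_\ell)\to\cG^{\scn}(\F_\ell)$. None of these maps changes the non-abelian composition factors, which proves the second assertion. \qed

\end{document}
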